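\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}

\def\C{\mathbb C}
\def\R{\mathbb R}
\newcommand{\G}{\mathbf G_\mu}
\newcommand{\K}{\mathbb K}
\newcommand{\p}{\partial}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\id}{\operatorname{Id}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title[Range of the attenuated magnetic ray transform]{A short proof of the range characterization for the attenuated magnetic ray transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ainsworth and Assylbekov characterized the range of the ray transform of functions and $1$-forms on a simple magnetic surface, attenuated by a unitary connection and a skew-Hermitian Higgs field. We give a shorter proof, which assumes no injectivity or surjectivity theorem for any ray transform. The required preimage is assembled from two one-sided solutions of the transport equation. The Higgs field is handled by shifting the vertical derivative in the Pestov identity by half a Fourier mode.
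\end{abstract}

\maketitle

\section{Introduction}
\subsection{Magnetic flows}
Let $(M,g)$ be a compact oriented Riemannian surface with boundary, and let $SM$ be its unit circle bundle. A $2$-form $\Omega=\lambda\,d\Vol_g$ determines a {\it\bfseries Lorentz force} $Y$ through $\Omega(\xi,\xi')=\langle Y\xi,\xi'\rangle$. The unit speed solutions of
$$
\nabla_{\dot\gamma}\dot\gamma=Y\dot\gamma
$$
are the {\it\bfseries magnetic geodesics}. We write $\gamma_{x,v}$ for the one with initial data $(x,v)\in SM$, $\varphi_t$ for the resulting flow on $SM$, and $\G$ for its generator. Let $\nu$ be the inward unit normal of $\p M$ and $\Lambda$ its second fundamental form.

\begin{Definition}{\rm
The magnetic system is {\it\bfseries simple} if $\Lambda(x,v)>\langle Yv,\nu\rangle$ for all unit vectors $v$ tangent to $\p M$, and if for each $x\in M$ the map $tv\mapsto\gamma_{x,v}(t)$, $t\ge0$, is a diffeomorphism from its domain in $T_xM$ onto $M$.}
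\end{Definition}

Simplicity forces $M$ to be a disk and every magnetic geodesic to have finite length \cite{DPSU}. In particular $\Omega=d\alpha$, and the system is written $(M,g,\alpha)$.

\subsection{Attenuated magnetic ray transform for a unitary connection and Higgs field}
Fix a {\it\bfseries unitary connection} $A$, that is, a smooth $\mathfrak u(n)$-valued $1$-form, and a {\it\bfseries skew-Hermitian Higgs field} $\Phi\in C^\infty(M,\mathfrak u(n))$. We view functions and $1$-forms on $M$ as functions on $SM$, and put
$$
T=\G+A+\Phi,\qquad \p_\pm SM=\{(x,v)\in\p(SM):\pm\langle v,\nu\rangle\ge0\}.
$$

\begin{Definition}{\rm
For $F\in C^\infty(SM,\C^n)$, let $u$ solve $Tu=-F$ with $u|_{\p_-SM}=0$. The {\it\bfseries attenuated magnetic ray transform} of $F$ is $I_{A,\Phi}F=u|_{\p_+SM}$. Its restrictions to smooth $\C^n$-valued functions and $1$-forms on $M$ are $I^0_{A,\Phi}$ and $I^1_{A,\Phi}$.}
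\end{Definition}

\subsection{Structure of the paper}
Our purpose is to simplify the proof of the description of the range of $I^0_{A,\Phi}+I^1_{A,\Phi}$ found by Ainsworth and Assylbekov \cite{AA}. Section~\ref{sec:prelim} sets up notation, states their result as Theorem~\ref{main}, and compares the proofs. Section~\ref{sec:surj} solves the transport equation within functions whose Fourier series is one-sided. Theorem~\ref{main} is deduced in Section~\ref{sec:proof}. We take for granted only the basic geometry of simple magnetic systems, stationary phase, and textbook elliptic theory.

\section{Preliminaries}\label{sec:prelim}
\subsection{Scattering relation and scattering data}
The {\it\bfseries scattering relation} $\mathcal S:\p_+SM\to\p_-SM$ sends the initial point of an orbit to its final point. Let $U:SM\to U(n)$ solve $TU=0$ with $U|_{\p_+SM}=\id$. The {\it\bfseries scattering data} is $C_{A,\Phi}=U|_{\p_-SM}$.

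For $w\in C^\infty(\p_+SM,\C^n)$, let $w^\sharp$ solve $Tw^\sharp=0$ with $w^\sharp|_{\p_+SM}=w$. Denote by $\mathcal S^\infty_{A,\Phi}(\p_+SM,\C^n)$ the space of those $w$ with $w^\sharp\in C^\infty(SM,\C^n)$. For such $w$, and for a function $a$ on $\p(SM)$, set
$$
Q_{A,\Phi}w=w^\sharp|_{\p(SM)},\qquad B_{A,\Phi}a=\big[(C_{A,\Phi}^{-1}a)\circ\mathcal S-a\big]\big|_{\p_+SM}.
$$
Both operators are determined by $\mathcal S$ and $C_{A,\Phi}$. Integrating $U^{-1}Ta=\G(U^{-1}a)$ along orbits gives
\begin{equation}\label{ftc}
I_{A,\Phi}(Ta)=B_{A,\Phi}(a|_{\p(SM)}),\qquad a\in C^\infty(SM,\C^n).
\end{equation}

\subsection{Geometry and Fourier analysis on \texorpdfstring{$SM$}{SM}}
Let $X$ be the geodesic vector field, $V$ the generator of rotations of the fibres, and $K$ the Gaussian curvature. Then $\G=X+\lambda V$ and
$$
[X,V]=:X_\perp,\qquad [V,X_\perp]=X,\qquad [X,X_\perp]=-KV.
$$
Inner products and norms of functions on $SM$ are those of $L^2$ for the Liouville measure. The operators $V$, $\G$ and $T$ are formally skew-adjoint.

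A smooth function expands as $u=\sum_k u_k$, where $u_k$ belongs to $\Omega_k=\{u\in C^\infty:Vu=iku\}$. We write $u_{\ge m}=\sum_{k\ge m}u_k$ and $\Omega_{\ge m}=\{u\in C^\infty:u=u_{\ge m}\}$, and likewise for $\le m$. Functions on $M$ make up $\Omega_0$, and $1$-forms make up $\Omega_{-1}\oplus\Omega_1$. On $1$-forms the Hodge star is $\star=-V$, so
\begin{equation}\label{star}
\omega\pm i\star\omega=2\omega_{\pm1}.
\end{equation}
The operators $\eta_\pm=\frac12(X\pm iX_\perp)$ of Guillemin and Kazhdan \cite{GK} send $\Omega_k$ to $\Omega_{k\pm1}$. Hence $T$ changes the index of a Fourier mode by at most one. We use this fact repeatedly. The {\it\bfseries fibrewise Hilbert transform} is $\mathcal Hu=-i(u_{\ge1}-u_{\le-1})$. It commutes with restriction to $\p(SM)$.

\subsection{Range description}
Put $P_{A,\Phi}=B_{A,\Phi}\mathcal HQ_{A,\Phi}$. On $\C^n$-valued forms let $d_A=d+A\wedge{}$, with formal adjoint $d_A^*=-\star d_A\star$. With $\jmath:\p M\to M$ the inclusion, the space of {\it\bfseries $A$-harmonic forms} is
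$$
\mathfrak H_A=\{\eta\in C^\infty(\Lambda^1(M),\C^n):d_A\eta=0,\ d_A^*\eta=0,\ \jmath^*\eta=0\}.
$$

\begin{Theorem}[Ainsworth and Assylbekov \cite{AA}]\label{main}
For every two-dimensional simple magnetic system $(M,g,\alpha)$, unitary connection $A$ and skew-Hermitian Higgs field $\Phi$, the range of $I^0_{A,\Phi}+I^1_{A,\Phi}$ consists exactly of the functions
$$
P_{A,\Phi}w+I^1_{A,\Phi}\eta,\qquad w\in\mathcal S^\infty_{A,\Phi}(\p_+SM,\C^n),\quad\eta\in\mathfrak H_A.
$$
\end{Theorem}

For geodesic flows with $\Phi=0$, the result is due to Pestov and Uhlmann \cite{PU} when $A=0$, and to Paternain, Salo and Uhlmann \cite{PSU2} for general $A$. The proof in \cite{AA}, like the later one in \cite{AMU} for scalar attenuations, factors $P_{A,\Phi}$ through the adjoint of the ray transform by a commutator formula for $\mathcal H$. It finds the range of the adjoint by a closed range argument in Fr\'echet spaces, and solves an auxiliary elliptic system to land in that range. It also takes as given the injectivity theorem of \cite{Ain}. That theorem rests in turn on surjectivity results from \cite{DPSU} and on regularity of transport solutions at glancing directions.

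None of these results is used here. We apply one energy identity and one Fredholm argument, first to $\G$ and then to $T$. Two points appear to be new. Formula \eqref{halves} produces $w$ directly, which removes the factorization and the auxiliary system. The shift by $\frac12$ in Lemma~\ref{pestov} absorbs the Higgs field, which needs a separate estimate in \cite{PSU,Ain}. The injectivity we need can then be proved in about a page.

The remaining ideas are borrowed. The normal operator on two consecutive Fourier modes comes from \cite{AA}. Completing a normal operator to an invertible operator on a closed surface is a variant of the argument in \cite[Chapter~8]{book}. Holomorphic integrating factors are due to Salo and Uhlmann \cite{SaU}. Their use to twist the Pestov identity by a large curvature is from \cite{PSU}, and was carried over to magnetic flows in \cite{Ain}. For geodesic flows, Theorem~\ref{onto} below is known from the work of Bohr and Paternain \cite{BP}, who derive it from earlier injectivity theorems.

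\section{Surjectivity properties of the transport operator}\label{sec:surj}
The goal of this section is the following statement, under the hypotheses of Theorem~\ref{main}.

\begin{Theorem}\label{onto}
On $SM$, the maps $T:\Omega_{\le-1}\to\Omega_{\le0}$ and $T:\Omega_{\ge1}\to\Omega_{\ge0}$ are onto.
\end{Theorem}

A slight enlargement of a simple magnetic system is again simple \cite{DPSU}. Fix such an enlargement $\widetilde M$, whose interior $O$ contains $M$, and extend $A$ and $\Phi$ with values in $\mathfrak u(n)$. In the rest of this section functions are defined on $SO$, and ``over $L$'' means at points $(x,v)$ with $x\in L$. We use that $O$ is a disk, together with two facts.
\begin{itemize}
\item[(a)] Each orbit through $SO$ is a finite segment. It meets $\p(S\widetilde M)$ only at its ends, and does so transversally. Thus the exit times $\tau_-<0<\tau_+$ are smooth on $SO$.
\item[(b)] Along such a segment, ends included, $d\varphi_t(V)\notin\operatorname{span}\{\G,V\}$ for $t\neq0$. Equivalently, $(t,v)\mapsto\gamma_{x,v}(t)$ has invertible differential for $t\ne0$.
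\end{itemize}
For $t>0$, (b) is part of the definition of simplicity. It follows for $t<0$, because its failure means that $d\varphi_t$ preserves the plane spanned by $\G$ and $V$.

Consider the following property of $T$:
\begin{equation}\label{I}
u\in C_c^\infty(SO,\C^n),\quad Tu\in\Omega_0\oplus\Omega_1\qquad\Longrightarrow\qquad u=0.
\end{equation}

\begin{Proposition}\label{solve}
Suppose that $T$ satisfies \eqref{I}. If $F\in\Omega_{\le0}$ and $L\subset O$ is compact, then there is $u\in\Omega_{\le-1}$ with $Tu=F$ over $L$.
\end{Proposition}

\begin{Proposition}\label{inj}
Property \eqref{I} holds for every unitary connection and skew-Hermitian Higgs field.
\end{Proposition}

\begin{proof}[Proof of Theorem~\ref{onto}]
Extend $F\in\Omega_{\le0}$ smoothly from $SM$ to $SO$, discard the positive modes of the extension, and apply the two propositions with $L=M$. This treats the first map. Complex conjugation turns the second map into the first one for the pair $(\bar A,\bar\Phi)$.
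\end{proof}

\subsection{From injectivity to surjectivity}
Let $\widetilde U$ and $\widetilde I$ be the analogues of $U$ and $I_{A,\Phi}$ on $\widetilde M$. For $F\in C_c^\infty(SO,\C^n)$ and $z\in SO$, define
$$
u^F_\pm(z)=\widetilde U(z)\int_0^{\tau_\pm(z)}(\widetilde U^{-1}F)(\varphi_tz)\,dt,\qquad \Pi F=u^F_+-u^F_-.
$$
By (a) these functions are smooth, with $Tu^F_\pm=-F$ and $T\Pi F=0$. On each orbit, $\widetilde U^{-1}\Pi F$ is the constant $\widetilde IF$. Santal\'o's formula \cite[Lemma~A.8]{DPSU} says that the Liouville measure is $dt\,d\mu$ in the coordinates $\varphi_t(z)$, $z\in\p_+S\widetilde M$, where $d\mu$ is $\langle v,\nu\rangle$ times the area measure. Since $\widetilde U$ is unitary,
\begin{equation}\label{santalo}
\langle\Pi F,F'\rangle=\int_{\p_+S\widetilde M}(\widetilde IF,\widetilde IF')_{\C^n}\,d\mu.
\end{equation}

As $O$ is a disk, there is a scalar $h\in\Omega_1$ with $|h|=1$. For $f=(f^0,f^1):O\to\C^{2n}$ put $Ef=f^0+hf^1\in\Omega_0\oplus\Omega_1$. The formal adjoint is $E^*w=2\pi(w_0,\bar hw_1)$. Embed $\widetilde M$ isometrically in a closed surface $W$. The next lemma is proved in Section~\ref{sec:symbol}.

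\begin{Lemma}\label{symbol}
For real $\chi\in C_c^\infty(O)$, the operator $\chi E^*\Pi E\chi$ is a classical pseudodifferential operator of order $-1$ on $W$, with principal symbol $4\pi\chi^2|\xi|^{-1}\id$.
\end{Lemma}

\begin{proof}[Proof of Proposition~\ref{solve}]
Take a real $\chi\in C_c^\infty(O)$ equal to $1$ on an open set $O'\supset L$. On $C^\infty(W,\C^{2n})$ consider
$$
N=\chi E^*\Pi E\chi+(1-\chi)(1-\Delta_g)^{-1/2}(1-\chi).
$$
This operator is elliptic by Lemma~\ref{symbol}. By \eqref{santalo} it is formally self-adjoint, and both of its terms are nonnegative.

Suppose that $Nf=0$. Pairing with $f$ gives $(1-\chi)f=0$ and $\widetilde IF'=0$, where $F'=E\chi f$. Hence $u^{F'}_+=u^{F'}_-$. This function is therefore supported in the union of the orbit segments with both ends in $\supp F'$, which is a compact subset of $SO$ by (a). It vanishes by \eqref{I}. So $F'=0$, whence $\chi f=0$ and $f=0$. An injective, formally self-adjoint elliptic operator on a closed manifold is onto on smooth functions \cite[\S8]{Sh}. Thus $N$ is onto.

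Now set $q=-u_+^{\chi F}$, solve $Nf=\chi E^*q$, and put $r=q-\Pi E\chi f$. Over $O'$ we have $Tr=F$ and $E^*r=0$, that is, $r_0=r_1=0$. Take $u=r_{\le-1}$. Over $O'$, the function $F-Tu=Tr_{\ge2}$ lies in both $\Omega_{\le0}$ and $\Omega_{\ge1}$, so it is zero.
\end{proof}

\subsection{A shifted Pestov identity}
Let $\K=K+X_\perp\lambda+\lambda^2$. The structure equations give
\begin{equation}\label{brackets}
[\G,V]=X_\perp,\qquad[\G,X_\perp]=\lambda\G-\K V.
\end{equation}
Transport $V$ from $\p_+S\widetilde M$ by the flow. The result is a smooth vector field $a\G+yX_\perp+bV$ on $SO$ which commutes with $\G$. By \eqref{brackets}, $\G y=-b$ and $\G b=\K y$. Together with (b), this shows that
$$
\G^2y+\K y=0,\qquad y\ne0\quad\text{on }SO.
$$
Introduce also the matrix function
\begin{equation}\label{R}
R=\G(\star A)-(X_\perp+\lambda)(A+\Phi)+[A+\Phi,\star A],
\end{equation}
whose Fourier modes vanish for $|k|>2$.

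\begin{Lemma}\label{pestov}
For $c\in\R$ put $V_c=V-ic$, $\Phi_c=\Phi+ic\lambda$ and $R_c=R-ic\K$. Then every $u\in C_c^\infty(SO,\C^n)$ satisfies
$$
\|Tu\|^2-\|V_cTu\|^2+\|yT(y^{-1}V_cu)\|^2=\langle Tu,\Phi_cu\rangle-\langle R_cu,V_cu\rangle.
$$
\end{Lemma}

\begin{proof}
Let $T_\perp=[T,V_c]=X_\perp+\star A$. From $V(\star A)=A$ and \eqref{brackets} we get
$$
[V_c,T_\perp]=X+A=T-\lambda V_c-\Phi_c,\qquad[T,T_\perp]=\lambda T-\K V_c+R_c.
$$
Since $\lambda$ commutes with $V_c$,
\begin{align*}
[TV_c,V_cT]&=T_\perp V_cT-V_cTT_\perp=-[V_c,T_\perp]T-V_c[T,T_\perp]\\
&=-T^2+\Phi_cT+V_c\K V_c-V_cR_c.
\end{align*}
Apply this to $u$ and pair with $u$. As $T$, $V_c$ and $\Phi_c$ are skew-adjoint,
$$
\|V_cTu\|^2-\|TV_cu\|^2=\|Tu\|^2-\langle Tu,\Phi_cu\rangle-\langle\K V_cu,V_cu\rangle+\langle R_cu,V_cu\rangle.
$$
Finally, write $V_cu=y\psi$. The equation for $y$ gives the pointwise identity
$$
|T(y\psi)|^2-\K|y\psi|^2=|yT\psi|^2+\G\big(y\,(\G y)\,|\psi|^2\big),
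$$
and the last term has integral zero.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{inj}]
Let $u$ be as in \eqref{I}, supported over the compact set $L\subset O$.

\emph{Step 1: the case $T=\G$.} Take $c=0$ in Lemma~\ref{pestov}. The right side vanishes and $\|VTu\|\le\|Tu\|$, so $\G(y^{-1}Vu)=0$. Since $u$ has compact support, (a) gives $Vu=0$. Thus $u$ is a compactly supported function on $O$ satisfying the Cauchy--Riemann equation $\eta_-u=(\G u)_{-1}=0$. Hence $u=0$.

\emph{Step 2: an integrating factor.} Choose a real $\phi\in C^\infty(\widetilde M)$ with $\Delta_g\phi=(X^2+X_\perp^2)\phi=1$, and consider the imaginary $1$-form
$$
\beta=-iX_\perp\phi=\eta_-\phi-\eta_+\phi.
$$
By Step 1, Proposition~\ref{solve} applies to $\G$. It gives a scalar $\rho'\in\Omega_{\le-1}$ with $\G\rho'=\eta_-\phi$ over $L$. Then $\rho=\phi-2\rho'\in\Omega_{\le0}$ satisfies $\G\rho=-\beta$ over $L$, and so does $-\bar\rho\in\Omega_{\ge0}$. For $s\in\R$, the operator $T_s=T+s\beta$ belongs to the unitary connection $A+s\beta\id$, and
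\begin{equation}\label{conj}
T_s(e^{s\rho}u)=e^{s\rho}Tu\in\Omega_{\le1},\qquad T_s(e^{-s\bar\rho}u)=e^{-s\bar\rho}Tu\in\Omega_{\ge0}.
\end{equation}

\emph{Step 3: an estimate.} We claim that there is $C>0$, independent of $s$, such that
\begin{equation}\label{est}
s\sum_k(k-\tfrac12)\|q_k\|^2\le C\sum_k|k-\tfrac12|\,\|q_k\|^2
\end{equation}
for every smooth $q$ supported over $L$ with $T_sq\in\Omega_0\oplus\Omega_1$.

We have $\star\beta=iX\phi$, and so $\G(\star\beta)-(X_\perp+\lambda)\beta=i(X^2+X_\perp^2)\phi=i$. By \eqref{R}, passing from $T$ to $T_s$ replaces $R$ by $R+is$. Apply Lemma~\ref{pestov} to $T_s$ and $q$ with $c=\frac12$. On $\Omega_0\oplus\Omega_1$ the operator $V_c$ multiplies norms by $\frac12$, and therefore
$$
\tfrac34\|T_sq\|^2+s\sum_k(k-\tfrac12)\|q_k\|^2\le|\langle T_sq,\Phi_cq\rangle|+|\langle R_cq,V_cq\rangle|.
$$
The first term on the right is at most $\frac34\|T_sq\|^2+C'\|q\|^2$. Since $R_c$ has no modes with $|k|>2$, the second is at most $C'\sum_{|j-k|\le2}|k-\frac12|\,\|q_j\|\,\|q_k\|$. Here $C'$ depends only on bounds for $\Phi_c$ and $R_c$ over $L$. As $|k-\frac12|\ge\frac12$, and $|k-\frac12|\le5|j-\frac12|$ when $|j-k|\le2$, we obtain \eqref{est}.

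\emph{Step 4: conclusion.} Take $s>C$ and $q=(e^{s\rho}u)_{\ge1}$. Then $T_sq\in\Omega_{\ge0}$, while \eqref{conj} gives
$$
T_sq=e^{s\rho}Tu-T_s(e^{s\rho}u)_{\le0}\in\Omega_{\le1}.
$$
So \eqref{est} applies and forces $q=0$. Multiplying by $e^{-s\rho}\in\Omega_{\le0}$, we find $u\in\Omega_{\le0}$. The same argument with $s<-C$ and $q=(e^{-s\bar\rho}u)_{\le0}$ gives $u\in\Omega_{\ge1}$. Hence $u=0$.
\end{proof}

\subsection{Addendum on the symbol}\label{sec:symbol}
Symbols of this kind were computed in \cite{DPSU,AA}. Stationary phase gives a direct derivation.

\begin{proof}[Proof of Lemma~\ref{symbol}]
Use global coordinates on $O$. The definitions of $E$ and $\Pi$ give
$$
\chi E^*\Pi E\chi f(x)=\int_{S_xO}\int_\R m(x,v,t)f(\gamma_{x,v}(t))\,dt\,dv,
$$
where $m$ is a smooth matrix function, compactly supported in $\{\tau_-<t<\tau_+\}$, and
$$
m(x,v,0)=\chi(x)^2\begin{pmatrix}\id&h(x,v)\id\\ \bar h(x,v)\id&\id\end{pmatrix}.
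$$
By Fourier inversion, the full symbol of this operator is
$$
\sigma(x,\xi)=\int_{S_xO}\int_\R e^{i\xi\cdot(\gamma_{x,v}(t)-x)}m(x,v,t)\,dt\,dv.
$$
Let $\xi\neq0$. By (b), the phase has no critical point in $(t,v)$ with $t\ne0$. On $t=0$ it vanishes, and it is critical exactly at the two unit vectors $\pm v$ with $\xi\cdot v=0$. In terms of $t$ and the angle $\theta$ on the fibre, its second derivatives at these points satisfy $\p_\theta^2=0$ and $\p_t\p_\theta=\pm|\xi|$. The Hessian thus has determinant $-|\xi|^2$ and signature $0$. Stationary phase with parameters \cite[Section~7.7]{H} shows that $\sigma$ is a classical symbol of order $-1$ with leading term
$$
2\pi|\xi|^{-1}\big(m(x,v,0)+m(x,-v,0)\big).
$$
This equals $4\pi\chi^2|\xi|^{-1}\id$, because $h(x,-v)=-h(x,v)$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}
We return to $M$. The last ingredient is the Hodge decomposition for $d_A$, which appears in \cite[Lemma~6.1]{PSU2}. Its standard proof is recalled at the end.

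\begin{Lemma}\label{hodge}
Every smooth $\C^n$-valued $1$-form on $M$ can be written as $d_Ap+\star d_Aa+\eta$, with $a,p\in C^\infty(M,\C^n)$, $p|_{\p M}=0$ and $\eta\in\mathfrak H_A$.
\end{Lemma}

\begin{proof}[Proof of Theorem~\ref{main}]
For $w\in\mathcal S^\infty_{A,\Phi}(\p_+SM,\C^n)$, formula \eqref{ftc} gives
\begin{equation}\label{P}
P_{A,\Phi}w=I_{A,\Phi}(T\mathcal Hw^\sharp).
\end{equation}
If $|k|\ge2$, then $k-1$, $k$ and $k+1$ have the same sign, so $(T\mathcal Hw^\sharp)_k=-i\sgn(k)(Tw^\sharp)_k=0$. Thus $T\mathcal Hw^\sharp$ is a function plus a $1$-form, and $P_{A,\Phi}w+I^1_{A,\Phi}\eta$ lies in the range for every $\eta\in\mathfrak H_A$.

Conversely, let $u=I^0_{A,\Phi}f+I^1_{A,\Phi}\omega$, and write $\omega=d_Ap+\star d_Aa+\eta$ as in Lemma~\ref{hodge}. By \eqref{ftc}, the transform of $Tp=d_Ap+\Phi p$ is zero. Hence
$$
u=I_{A,\Phi}F+I^1_{A,\Phi}\eta,\qquad F=f-\Phi p+\star d_Aa.
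$$
Since $Ta=d_Aa+\Phi a$, identity \eqref{star} shows that $Ta+iF\in\Omega_{\ge0}$ and $Ta-iF\in\Omega_{\le0}$. By Theorem~\ref{onto} there are $w^+\in\Omega_{\ge1}$ and $w^-\in\Omega_{\le-1}$ with
\begin{equation}\label{halves}
Tw^\pm=\tfrac12(Ta\pm iF).
\end{equation}
The smooth function $w'=w^++w^--a$ then satisfies
$$
Tw'=0,\qquad T\mathcal Hw'=-i(Tw^+-Tw^-)=F.
$$
So $w=w'|_{\p_+SM}$ belongs to $\mathcal S^\infty_{A,\Phi}(\p_+SM,\C^n)$, with $w^\sharp=w'$. By \eqref{P}, $u=P_{A,\Phi}w+I^1_{A,\Phi}\eta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{hodge}]
Consider $D=d_Ad_A^*+d_A^*d_A$ on $1$-forms $\zeta$, with the boundary conditions $\jmath^*\zeta=0$ and $d_A^*\zeta|_{\p M}=0$. Up to lower order terms, this is the Hodge Laplacian with relative boundary conditions. It is therefore a regular elliptic problem of index zero \cite[Sections~5.9 and~5.11]{T}. For forms satisfying the boundary conditions, Green's formula reads
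$$
\langle D\zeta,\zeta'\rangle=\langle d_A\zeta,d_A\zeta'\rangle+\langle d_A^*\zeta,d_A^*\zeta'\rangle.
$$
So the kernel is $\mathfrak H_A$ and the range is orthogonal to $\mathfrak H_A$. As the index is zero, the range is the whole orthogonal complement. By elliptic regularity, a smooth $1$-form can thus be written as $D\zeta+\eta$, where $\eta\in\mathfrak H_A$ and $\zeta$ is smooth and satisfies the boundary conditions. Take $p=d_A^*\zeta$ and $a=-\star d_A\zeta$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ain} G. Ainsworth, \emph{The attenuated magnetic ray transform on surfaces}, Inverse Probl. Imaging \textbf{7} (2013), 27--46.

\bibitem{AA} G. Ainsworth, Y. M. Assylbekov, \emph{On the range of the attenuated magnetic ray transform for connections and Higgs fields}, Inverse Probl. Imaging \textbf{9} (2015), 317--335; arXiv:1311.4582.

\bibitem{AMU} Y. M. Assylbekov, F. Monard, G. Uhlmann, \emph{Inversion formulas and range characterizations for the attenuated geodesic ray transform}, J. Math. Pures Appl. \textbf{111} (2018), 161--190.

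\bibitem{BP} J. Bohr, G. P. Paternain, \emph{The transport Oka--Grauert principle for simple surfaces}, J. \'Ec. polytech. Math. \textbf{10} (2023), 727--769; arXiv:2108.05125.

\bibitem{DPSU} N. S. Dairbekov, G. P. Paternain, P. Stefanov, G. Uhlmann, \emph{The boundary rigidity problem in the presence of a magnetic field}, Adv. Math. \textbf{216} (2007), 535--609.

\bibitem{GK} V. Guillemin, D. Kazhdan, \emph{Some inverse spectral results for negatively curved 2-manifolds}, Topology \textbf{19} (1980), 301--312.

\bibitem{H} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, second edition, Springer, Berlin, 1990.

\bibitem{PSU} G. P. Paternain, M. Salo, G. Uhlmann, \emph{The attenuated ray transform for connections and Higgs fields}, Geom. Funct. Anal. \textbf{22} (2012), 1460--1489.

\bibitem{PSU2} G. P. Paternain, M. Salo, G. Uhlmann, \emph{On the range of the attenuated ray transform for unitary connections}, Int. Math. Res. Not. (2015), 873--897; arXiv:1302.4880.

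\bibitem{book} G. P. Paternain, M. Salo, G. Uhlmann, \emph{Geometric Inverse Problems, with Emphasis on Two Dimensions}, Cambridge University Press, Cambridge, 2023.

\bibitem{PU} L. Pestov, G. Uhlmann, \emph{On characterization of the range and inversion formulas for the geodesic X-ray transform}, Int. Math. Res. Not. (2004), no. 80, 4331--4347.

\bibitem{SaU} M. Salo, G. Uhlmann, \emph{The attenuated ray transform on simple surfaces}, J. Differential Geom. \textbf{88} (2011), 161--187.

\bibitem{Sh} M. A. Shubin, \emph{Pseudodifferential Operators and Spectral Theory}, second edition, Springer, Berlin, 2001.

\bibitem{T} M. E. Taylor, \emph{Partial Differential Equations I. Basic Theory}, second edition, Springer, New York, 2011.
\end{thebibliography}
\end{document}
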